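\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}

\title[The Enskog equation in a 3D periodic box]
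{Global solutions, stability threshold and Navier--Stokes--Fourier limit
for the Enskog equation in a 3D periodic box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Enskog equation for a dense gas of hard spheres in a
three-dimensional periodic box, at a packing fraction which need not be small.
The stability of the Maxwellian is decided by the sign of an explicit function of
the wave number. If this function is positive, small perturbations give unique
global solutions which decay exponentially, uniformly in the Knudsen number. If it
is negative at one admissible wave number, the Maxwellian is nonlinearly unstable.
In the whole stable range we derive the incompressible Navier--Stokes--Fourier
system, with Enskog's dense-gas viscosity and heat conductivity. The convergence
has first order and holds for fluid solutions of arbitrary size, as long as they
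stay smooth. The results cover Enskog's original equation, for which no
$H$-theorem is known. The proof treats the excluded volume as a self-consistent
field and estimates it together with the density.
\end{abstract}

\maketitle

\section{Introduction}

The Enskog equation is the basic kinetic model of a gas whose molecules fill a
finite fraction of the available volume. It was introduced in order to compute the
viscosity and the heat conductivity of such a gas. To our knowledge it has remained
open at which densities its equilibrium is nonlinearly stable, and whether its
solutions follow the predicted Navier--Stokes dynamics at all those densities. This
article answers both questions in $\T^3=\R^3/(2\pi\Z)^3$, apart from a marginal
case.

\subsection{Background and models}
\subsubsection{Physics background}
In the Boltzmann equation two colliding molecules sit at the same point, and the
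resulting fluid is always an ideal gas. Enskog \cite{Enskog} placed their centers
one diameter apart, so that a collision moves momentum and energy across a finite
distance. He also multiplied the collision rate by the pair correlation $\chi$ at
contact. A formal expansion then gives a non-ideal pressure law and transport
coefficients which depend on the density \cite[Chapter 16]{CC}. These effects are
of order one when the diameter and the mean free path are comparable, which is the
regime considered here.

\subsubsection{Models}
Let $n>0$ be the mean number density times the cube of the diameter, so that the
packing fraction is $\varphi=\pi n/6$. Let $\ep\in(0,1]$ be the diameter in
macroscopic units. Since $n$ is fixed, $\ep$ is also proportional to the Knudsen
number. On the diffusive time scale the distribution $F(t,x,v)$ solves
\begin{equation}\label{enskog}
\ep\partial_tF+v\cdot\nabla_xF=\ep^{-1}J(F)
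\quad\text{in }(0,\infty)\times\T^3\times\R^3,\qquad F|_{t=0}=F_0,
\end{equation}
where
\[
\begin{aligned}
J(F)=n\iint_{\R^3\times\mathbb S^2}((v-v_*)\cdot\omega)_+
\big[&\chi(x,x-\ep\omega)F(x,v')F(x-\ep\omega,v_*')\\
&-\chi(x,x+\ep\omega)F(x,v)F(x+\ep\omega,v_*)\big]\,d\omega\,dv_*,
\end{aligned}
\]
and $v'=v-((v-v_*)\cdot\omega)\omega$, $v_*'=v_*+((v-v_*)\cdot\omega)\omega$. For
fixed $\ep$ this is the unscaled Enskog equation in a box whose side is $2\pi/\ep$
diameters.

The factor $\chi$ depends on the density $\rho=\int F\,dv$. We allow every closure
of the form
\begin{equation}\label{chi}
\chi(x,x+\ep\omega)=Y_0+\sum_{j\ge1}\int_{\R^{3j}}\prod_{i=1}^j
\Big\{\rho\Big(x+\frac{\ep\omega}2+\ep\zeta_i\Big)-1\Big\}\,m_j(\omega,d\zeta),
\qquad Y_0>0 .
\end{equation}
The real measures $m_j(\omega,\cdot)$ are even in $\omega$, and they are invariant
under the simultaneous action of $O(3)$ on $\omega,\zeta_1,\dots,\zeta_j$. We
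assume that, for some $r>0$,
\begin{equation}\label{summable}
\sum_{j\ge1}r^jM_j<\infty,\qquad M_j:=\int(1+|\zeta|^2)\,|m_j|(\omega,d\zeta).
\end{equation}
Let $Y_j$ be the total mass of $m_j$. On constant densities $\chi$ equals
$Y(\rho)=\sum_{j\geq0}Y_j(\rho-1)^j$.

This class contains the Boltzmann--Enskog equation, where $\chi\equiv1$. It
contains Enskog's original closure $\chi(x,x')=Y(\rho(\frac{x+x'}2))$ for every $Y$
that is analytic and positive near $1$. It also contains the variant in which
$\rho$ is first averaged over a ball \cite{FM}. The Mayer series of the revised
theory \cite{vBE}, expanded about $\rho=1$, has the form \eqref{chi}. It is covered
at the densities where it satisfies \eqref{summable}, a range which we do not
examine.

\subsection{Relevant literature}
The classical existence theory for \eqref{enskog} is surveyed in \cite{BLPT}.
Global solutions near vacuum were constructed by Toscani--Bellomo \cite{TB}. For
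large data, weak or renormalized solutions were obtained for various closures by
Polewczak \cite{Pol}, Arkeryd--Cercignani \cite{AC} and Esteban--Perthame
\cite{EP}; see also Arkeryd \cite{Ark}. R\'esibois \cite{Res} found an $H$-theorem
for the revised theory, while none is known for the original closure. Local
conservation laws for delocalized collisions were studied by Charles--Golse
\cite{CG}.

In the physics literature it is well known that the linearized Enskog operator
contains a mean-field term; see de Schepper--Cohen \cite{dSC}. Criteria which link
the loss of stability of a dense fluid to its structure factor go back to
Kirkwood--Monroe \cite{KM}. Benilov--Benilov \cite{BB} obtained such a criterion
from the entropy of an Enskog--Vlasov model. These works do not treat the nonlinear
Cauchy problem.

For the Boltzmann equation the incompressible limit is well understood; see
\cite{BGL,BU,DEL,GT,GSR,Guo06}. For the Enskog equation the closest works we know
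are those of Lachowicz \cite{Lac} on the Euler scaling, and of
Jagodzi\'nski--Lachowicz \cite{JL} on incompressible scalings of the
Boltzmann--Enskog equation. We know of no earlier proof of a sharp nonlinear
stability criterion. Nor do we know a proof of the Navier--Stokes--Fourier limit
with a density-dependent $\chi$ in the whole stable range.

Our method starts from the work of Li--Wang \cite{LW} on the ionic
Vlasov--Poisson--Boltzmann system, which builds on Guo's energy method
\cite{Guo02}. Fluid limits of that system were later studied in \cite{LW2,YZW}.

\subsection{Perturbed equations near the equilibrium}
Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, and write
\[
F=\mu(1+\ep h),\qquad \rho=1+\ep\varrho,\qquad \la f,g\ra=\int_{\R^3}f\bar g\,\mu\,dv,
\qquad d\Sigma=((v-v_*)\cdot\omega)_+\,\mu(v)\mu(v_*)\,d\omega\,dv_*\,dv .
\]
The measure $d\Sigma$ is invariant under the two maps
\begin{equation}\label{sym}
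(v,v_*,\omega)\mapsto(v',v_*',-\omega),\qquad (v,v_*,\omega)\mapsto(v_*,v,-\omega).
\end{equation}
Expand $\chi(x,x+\ep\omega)=\sum_{j\ge0}\ep^j\chi^{(j)}$, where $\chi^{(0)}=Y_0$ and
$\chi^{(j)}=\int\prod_i\varrho(x+\frac{\ep\omega}2+\ep\zeta_i)\,m_j(\omega,d\zeta)$.
Put $h=h(x,v)$ and $h_*=h(x+\ep\omega,v_*)$. By the first map in \eqref{sym},
equation \eqref{enskog} says that for every real test function $\psi(v)$
\begin{equation}\label{pert}
\la\ep^2\partial_th+\ep v\cdot\nabla_xh,\psi\ra
=n\int\big[Y_0(h+h_*)+\chi^{(1)}\big](\psi(v')-\psi(v))\,d\Sigma+\ep\la\cN(h),\psi\ra .
\end{equation}
The nonlinear term is $\la\cN(h),\psi\ra=n\int\Xi(h)(\psi(v')-\psi(v))\,d\Sigma$, with
\[
\Xi(h)=\sum_{j\ge0}\ep^j\big\{\chi^{(j)}hh_*+\chi^{(j+1)}(h+h_*)+\chi^{(j+2)}\big\}.
\]

We define the \emph{stability function} $\cS=1+W$ by
\begin{equation}\label{W}
W(\xi)\,\xi=n\int_{\mathbb S^2}\Big[Y_0\sin(\xi\cdot\omega)
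+\sin\Big(\frac{\xi\cdot\omega}2\Big)\int\cos(\xi\cdot\zeta)\,m_1(\omega,d\zeta)\Big]
\omega\,d\omega .
\end{equation}
The right-hand side is equivariant under $O(3)$, so $W$ is well defined, real and
radial. Set
\[
\lambda=nY_0,\qquad y=\tfrac{2\pi}3nY_0,\qquad y_1=\tfrac{2\pi}3nY_1,\qquad
Z=1+y,\qquad \sigma=1+2y+y_1 .
\]
By \eqref{summable} and Taylor's formula, $W$ is continuous and
\begin{equation}\label{Wprop}
|W(\xi)|\le C(1+|\xi|)^{-1},\qquad \cS(\xi)=\sigma+O(|\xi|^2).
\end{equation}
The numbers $\sigma$ and $Z$ are the derivatives in $\rho$ and $T$, at $\rho=T=1$,
of Enskog's pressure $\rho T(1+\frac{2\pi}3n\rho Y(\rho))$.

\subsection{Notations and function spaces}
We write $|h|^2=\la h,h\ra$, $|h|_\nu^2=\la(1+|v|)h,h\ra$ and
$|\Xi|_\Sigma^2=\int|\Xi|^2d\Sigma$. For $h=\sum_k\hat h_ke^{ik\cdot x}$ let
\[
\|h\|_j^2=\sum_{k\in\Z^3}\la k\ra^{2j}|\hat h_k|^2,\qquad \la k\ra^2=1+|k|^2 .
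\]
The norms $\|\cdot\|_{j,\nu}$ and $\|\cdot\|_{j,\Sigma}$ are defined in the same
way. The spaces with norms $\|\cdot\|_j$ and $\|\cdot\|_{j,\nu}$ are $\cH^j$ and
$\cH^j_\nu$. For functions of $x$ alone, $\|\cdot\|_j$ is the $H^j(\T^3)$ norm. An
integer $N\ge3$ is fixed throughout. The constants $c,C>0$ may depend on $n$, $N$
and the closure. They do not depend on $\ep$ unless we say so.

Let $\fe=(|v|^2-3)/2$, and let $\PP$ be the orthogonal projection onto the span of
$1,v,\fe$. We write
\[
\PP h=\varrho+b\cdot v+\theta\fe,\qquad U=(\varrho,b,\theta),\qquad
h^\perp=h-\PP h,\qquad h^\circ=h-\varrho,\qquad \ell(\xi)=\min\{|\xi|,1\}.
\]
The linearized Boltzmann operator $L$ is given by
$\la Lh,\psi\ra=-\int(h(v)+h(v_*))(\psi(v')-\psi(v))\,d\Sigma$. With
$\Phi=v\otimes v-\frac13|v|^2I$ and $\Psi=\frac12(|v|^2-5)v$, the dilute transport
coefficients are
\[
\eta_B=\tfrac1{10}\sum_{i,j}\la\Phi_{ij},L^{-1}\Phi_{ij}\ra,\qquad
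\kappa_B=\tfrac13\sum_i\la\Psi_i,L^{-1}\Psi_i\ra .
\]

A \emph{solution} on $[0,T]$ is a function
$h\in C([0,T];\cH^N)\cap L^2(0,T;\cH^N_\nu)$ which satisfies \eqref{pert} and
$\ep\|h(t)\|_N\le\delta_0$. The small constant $\delta_0$, fixed in Sections
\ref{prelim} and \ref{local}, ensures in particular that \eqref{chi} converges.

\subsection{Main results}
The first two theorems decide the stability of $\mu$.

\begin{theorem}\label{thm1}
Let $\sigma_0>0$. There exist $\delta_*,c,C>0$, depending on $\sigma_0$ but not on
$\ep\in(0,1]$, with the following property. Suppose that
\[
\cS(\ep k)\ge\sigma_0\ \text{ for all }k\in\Z^3\setminus\{0\},\qquad
\int_{\T^3}\PP h_0\,dx=0,\qquad \|h_0\|_N\le\delta_* .
\]
Then \eqref{pert} has a unique global solution with initial datum $h_0$, and
\begin{equation}\label{decay}
e^{ct}\|h(t)\|_N^2+\int_0^te^{cs}\big(\|h\|_{N,\nu}^2+\ep^{-2}\|h^\perp\|_{N,\nu}^2\big)\,ds
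\le C\|h_0\|_N^2 .
\end{equation}
If $F_0\ge0$, then $F\ge0$.
\end{theorem}

Since $\cS\to1$ at infinity, for fixed $\ep$ the first hypothesis only asks that
$\cS(\ep k)>0$ for all $k\ne0$.

\begin{theorem}\label{thm2}
Fix $\ep\in(0,1]$, and suppose that $\cS(\ep k_0)<0$ for some
$k_0\in\Z^3\setminus\{0\}$. There exist $c_*,C_*>0$, depending on $\ep$ and $k_0$,
such that for all small $\delta>0$ the solution with $h_0=\delta\cos(k_0\cdot x)$
exists up to a time $T_\delta\le C_*\log(1/\delta)$ at which
$\|\varrho(T_\delta)\|_0\ge c_*$.
\end{theorem}

The third theorem concerns the Navier--Stokes--Fourier system
\begin{equation}\label{NSF}
\partial_tu+u\cdot\nabla u+\nabla\mathsf p=\eta_*\Delta u,\qquad \dv u=0,\qquad
c_p(\partial_t\vartheta+u\cdot\nabla\vartheta)=\kappa_*\Delta\vartheta ,
\end{equation}
with the coefficients
\begin{equation}\label{coef}
\eta_*=\Big(1+\frac{2y}5\Big)^2\frac{\eta_B}\lambda+\frac{4\sqrt\pi}{15}\lambda,\qquad
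\kappa_*=\Big(1+\frac{3y}5\Big)^2\frac{\kappa_B}\lambda+\frac{2\sqrt\pi}3\lambda,\qquad
c_p=\frac32+\frac{Z^2}\sigma .
\end{equation}
The first two are Enskog's formulas \cite[Chapter 16]{CC} in our units.

\begin{theorem}\label{thm3}
Assume that $\cS>0$ on $\R^3$. Let $T<\infty$, let $(u,\vartheta)\in C([0,T];H^N)$
solve \eqref{NSF}, and put $U^0=(-Z\vartheta/\sigma,u,\vartheta)$. Let $h_0^\ep$ be
bounded in $\cH^N$, with moments satisfying $d_\ep:=\|U^\ep(0)-U^0(0)\|_0\to0$ as
$\ep\to0$. Then for all small $\ep$ the solution $h^\ep$ exists on $[0,T]$, and
\begin{equation}\label{rate}
\sup_{[0,T]}\|h^\ep\|_N\le C,\qquad
\sup_{[0,T]}\|U^\ep-U^0\|_0\le C(\ep+d_\ep),\qquad
\|(h^\ep)^\perp\|_{L^2(0,T;\cH^N_\nu)}\le C\ep ,
\end{equation}
where $C$ is independent of $\ep$. If the $h_0^\ep$ also satisfy the hypotheses of
Theorem \ref{thm1} with $\delta_*$ small enough, then \eqref{rate} holds on
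$[0,\infty)$.
\end{theorem}

In the first part neither the fluid solution nor the microscopic part of the data
has to be small. Corollary \ref{fail} shows that \eqref{rate} fails if $\cS$ takes
a negative value.

\begin{remark}\rm
For Enskog's original closure, \eqref{W} gives
\[
\cS(\xi)=1+2y\,\beta(|\xi|)+y_1\,\beta(|\xi|/2),\qquad
\beta(z)=3z^{-3}(\sin z-z\cos z)\ge-0.09 .
\]
If $\chi\equiv1$, then $2y=8\varphi$ and $y_1=0$. Hence Theorems \ref{thm1} and
\ref{thm3} apply at every packing fraction $\varphi\le1$.

For the Carnahan--Starling law \cite{CS}, $Y(\rho)=g(\varphi\rho)$ with
$g(\varphi)=(1-\varphi/2)(1-\varphi)^{-3}$. Then $y=4\varphi g(\varphi)$ and
$y_1=4\varphi^2g'(\varphi)$ increase with $\varphi$. For $\varphi\le0.3$ we have
$2y+y_1<9.3$, so $\cS>0$. At $|\xi|=4\pi$ we have
$\cS=1-\frac{3y}{8\pi^2}-\frac{3y_1}{4\pi^2}$, which is negative for
$0.4\le\varphi<1$. With this standard closure, the equilibrium in a large box is
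therefore unstable at such densities, although the compressibility is positive.
\end{remark}

\begin{remark}\rm
We do not treat the marginal case in which the minimum of $\cS$ is zero. Theorem
\ref{thm3} also excludes initial acoustic waves of order one.
\end{remark}

\subsection{Key points of the proof}
\subsubsection{The excluded volume as a self-consistent field}
The linearized Enskog operator is neither symmetric nor dissipative in
$L^2(\mu\,dv)$. A collision in the direction $\omega$, however, only exchanges the
components $v\cdot\omega$ and $v_*\cdot\omega$. The nonlocal part of the operator
therefore sees only one-dimensional marginals of $h$. This gives an exact splitting
into Boltzmann's operator, a nonnegative operator, a skew operator, and a force with
potential $W(-i\ep\nabla)\varrho$.

\subsubsection{Coercivity}
In \cite{LW} the electric field in the momentum balance cannot be treated as an
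error. It is estimated jointly with the ion density, and the response of the
electrons gives it a favorable sign. We apply this idea to the excluded-volume
force, which is of order one at finite density. We test the momentum balance with
the gradient of $\varrho+W\varrho=\cS\varrho$, and we add the field energy to the
$L^2$ energy. In the linearized ionic model the multiplier is
$(1+|\xi|^2)^{-1}>0$, whereas here $W$ changes sign. We record the test in a
compensating functional of Kawashima's type \cite{Kaw}. The resulting inequality
holds for either sign of $\cS$, and that sign enters only through the energy. If
$\cS>0$, the energy is a Lyapunov function. If $\cS$ is negative somewhere, it
yields instability by Chetaev's classical argument; compare \cite{CLW} for viscous
stars.

\subsubsection{The fluid limit}
The Enskog nonlinearity does not conserve momentum and energy pointwise in $x$, but
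the defect carries a factor $\ell(\ep k)$ which the dissipation controls. This makes
the estimates uniform in $\ep$. The moment method of \cite{BGL} then shows that $U$
solves a weakly compressible viscous system up to an error $O(\ep)$. We compare this
system with \eqref{NSF} by means of a corrector, as in low Mach number theory
\cite{KlM}.

\subsection{Outline of the article}
Section \ref{prelim} contains the nonlinear estimates, and Section \ref{linear} the
splitting of the linearized operator. Local solutions are constructed in Section
\ref{local}. The coercivity inequality is proved in Section \ref{coer}. Theorems
\ref{thm1} and \ref{thm2} are proved in Section \ref{global}, and Theorem
\ref{thm3} in Section \ref{limit}.

\section{Preliminaries}\label{prelim}

The following facts for hard spheres are classical; see \cite[Chapter 3]{Glassey}.

\begin{lemma}\label{Lfacts}
The operator $L$ is symmetric and commutes with $O(3)$. Its kernel is spanned by
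$1,v,\fe$, and
\[
|\la Lh,\psi\ra|\le C|h|_\nu|\psi|_\nu,\qquad \la Lh,h\ra\ge c|h^\perp|_\nu^2,\qquad
\int(|h(v)|+|h(v_*)|)\,|\psi(v')|\,d\Sigma\le C|h||\psi| .
\]
\end{lemma}

The last inequality is Grad's $L^2$ bound for the gain part of $L$. By the
Lax--Milgram theorem, $L^{-1}\Phi$ and $L^{-1}\Psi$ are well defined in
$(\ker L)^\perp$ and have finite $|\cdot|_\nu$ norm. Isotropy gives
\begin{equation}\label{iso}
\la\Phi_{ij},L^{-1}\Phi_{kl}\ra
=\eta_B\big(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac23\delta_{ij}\delta_{kl}\big),
\quad \la\Psi_i,L^{-1}\Psi_j\ra=\kappa_B\delta_{ij},\quad \la\Phi_{ij},L^{-1}\Psi_k\ra=0 .
\end{equation}

\begin{lemma}\label{Nlemma}
Let $\xi=\ep k$. For real $\psi$,
\begin{equation}\label{Nsym}
\la\hat\cN_k,\psi\ra=\frac n2\int\hat\Xi_k\Big[\psi(v')-\psi(v)
+e^{-i\xi\cdot\omega}\big(\psi(v_*')-\psi(v_*)\big)\Big]d\Sigma .
\end{equation}
For real or complex $\psi$,
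\begin{equation}\label{Nbound}
|\la\hat\cN_k,\psi\ra|\le C|\hat\Xi_k|_\Sigma\big(|\psi^\perp|_\nu+\ell(\xi)|\psi^\circ|_\nu\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $m_j$ is even in $\omega$, we have
$\Xi(x,v_*,v,-\omega)=\Xi(x-\ep\omega,v,v_*,\omega)$. Apply the second map in
\eqref{sym} to the definition of $\cN$, and average the two expressions. This gives
\eqref{Nsym}. The bracket in \eqref{Nsym} equals
\[
\big[\psi(v')+\psi(v_*')-\psi(v)-\psi(v_*)\big]
+(e^{-i\xi\cdot\omega}-1)\big(\psi(v_*')-\psi(v_*)\big).
\]
The first term depends only on $\psi^\perp$, and the second only on $\psi^\circ$. By
\eqref{sym}, the value of a function $f$ at any of the four velocities has
$|\cdot|_\Sigma$ norm at most $C|f|_\nu$. The Cauchy--Schwarz inequality now gives
\eqref{Nbound}.
\end{proof}

Put $p=\PP h(x,v)$ and $p_*=\PP h(x,v_*)$, both at the same point $x$, and define
\[
\Xi_0=Y_0\,pp_*+Y_1\varrho\,(p+p_*)+Y_2\varrho^2 .
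\]

\begin{lemma}\label{Xilemma}
If $\delta_0$ is small and $\ep\|h\|_N,\ \ep\|\tilde h\|_N\le\delta_0$, then
$\chi\in[Y_0/2,2Y_0]$ and
\begin{align}
\|\Xi(h)\|_{N,\Sigma}&\le C\|h\|_N\big(\|\PP h\|_2+\|h^\perp\|_{N,\nu}+\ep\|h\|_N^2\big)
\le C\|h\|_N\|h\|_{N,\nu},\label{Xi1}\\
\|\Xi(h)-\Xi(\tilde h)\|_{N,\Sigma}&\le C(\|h\|_N+\|\tilde h\|_N)\|h-\tilde h\|_{N,\nu}
+C(\|h\|_{N,\nu}+\|\tilde h\|_{N,\nu})\|h-\tilde h\|_N,\label{Xi2}\\
\|\Xi(h)-\Xi_0\|_{1,\Sigma}&\le C\|h\|_N\big(\|h^\perp\|_{N,\nu}+\ep\|h\|_N+\ep\|h\|_N^2\big).
\label{Xi3}
\end{align}
\end{lemma}

\begin{proof}
The bound on $\chi$ follows from \eqref{summable} and $H^2\subset L^\infty$. Since
$((v-v_*)\cdot\omega)_+\le|v|+|v_*|$, we have
\[
|f(v)g(v_*)|_\Sigma\le C(|f|_\nu|g|+|f||g|_\nu).
\]
A translation in $x$ multiplies each Fourier coefficient by a number of modulus one.
Set $a_k=|\hat h_k|$, $a_k^\nu=|\hat h_k|_\nu$ and $M_0=Y_0$. The $k$-th Fourier
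coefficient of the $j$-th term of $\Xi$ then has $|\cdot|_\Sigma$ norm at most
\[
C\ep^j(M_j+M_{j+1}+M_{j+2})\,(a^\nu*a*\dots*a)_k ,
\]
with $j+1$ factors $a$. We use Young's inequality, together with
$\la k\ra^N\le C\la l\ra^N+C\la k-l\ra^N$ and $\|a\|_{\ell^1}\le C\|h\|_2$. The term
$j=0$ is bounded in $\|\cdot\|_{N,\Sigma}$ by
$C(\|h\|_2\|h\|_{N,\nu}+\|h\|_{2,\nu}\|h\|_N)$. By \eqref{summable}, the terms with
$j\ge1$ sum to at most $C\ep\|h\|_N^2\|h\|_{N,\nu}$ when $\delta_0$ is small.
Splitting $h=\PP h+h^\perp$ and using $|\PP h|_\nu\le C|\PP h|$ gives \eqref{Xi1}.
The same multilinear bounds, applied to differences, give \eqref{Xi2}.

For \eqref{Xi3}, discard the terms with $j\ge1$, which were just estimated.
Replacing $h$ by $\PP h$ in the term $j=0$ costs $C\|h\|_N\|h^\perp\|_{N,\nu}$.
Finally remove the translations, using $|e^{i\ep l\cdot z}-1|\le\ep|l||z|$ and
$M_1+M_2<\infty$. This costs $C\ep\|h\|_N^2$ in $\|\cdot\|_{1,\Sigma}$.
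\end{proof}

\section{Structure of the linearized Enskog operator}\label{linear}

Let $s,s_*$ be independent standard Gaussian variables, and let $\E$ denote
expectation. For $\omega\in\mathbb S^2$, let $h_\omega(s)$ be the average of
$h(s\omega+w)$ over a standard Gaussian vector $w$ in the plane $\omega^\perp$. Thus
$\E h_\omega=\varrho$ and $(h^\circ)_\omega=h_\omega-\E h_\omega=:h^\circ_\omega$.
Define the nonnegative form
\[
\fb(f,g)=\tfrac14\E\big[|s-s_*|(f(s)-f(s_*))(g(s)-g(s_*))\big],
\]
and define real symmetric operators $A(\xi)$ and $D(\xi)$ by
\begin{align*}
\la A(\xi)h,\psi\ra&=\frac\lambda2\int_{\mathbb S^2}\sin(\xi\cdot\omega)\,
\E\big[s\,h_\omega^\circ\psi_\omega^\circ\big]\,d\omega,\\
\la D(\xi)h,\psi\ra&=\lambda\la Lh,\psi\ra
+\lambda\int_{\mathbb S^2}(1-\cos(\xi\cdot\omega))\,\fb(h_\omega,\psi_\omega)\,d\omega .
\end{align*}
These formulas are for real functions and are extended sesquilinearly. Both
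operators annihilate constants.

\begin{proposition}\label{split}
Let $\xi=\ep k$ and
$\hat g_k=\hat h_k+W(\xi)\hat\varrho_k=\hat h_k^\circ+\cS(\xi)\hat\varrho_k$. Then
\eqref{pert} is equivalent to
\begin{equation}\label{mode}
\ep^2\partial_t\hat h_k+\big\{i\xi\cdot v+iA(\xi)+D(\xi)\big\}\hat g_k=\ep\hat\cN_k,
\qquad k\in\Z^3 .
\end{equation}
\end{proposition}

\begin{proof}
Omit the index $k$. The term with $h+h_*$ in \eqref{pert} becomes
\[
-\lambda\la L\hat h,\psi\ra
+\lambda\int(e^{i\xi\cdot\omega}-1)\hat h(v_*)(\psi(v')-\psi(v))\,d\Sigma .
\]
Fix $\omega$, and write $v=s\omega+w$ and $v_*=s_*\omega+w_*$. Then
$v'=s_*\omega+w$. Integration over $w$ and $w_*$ turns the last integral into
\[
\int(e^{i\xi\cdot\omega}-1)\,B(\hat h_\omega,\psi_\omega)\,d\omega,\qquad
B(f,g)=\E\big[(s-s_*)_+f(s_*)(g(s_*)-g(s))\big].
\]
Insert $2(s-s_*)_+=|s-s_*|+(s-s_*)$. Exchanging $s$ and $s_*$ shows that the first
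part of $B$ is $\fb(f,g)$. The second part is
\[
\tfrac12\big(\E[sf]\,\E g-\E f\,\E[sg]-\E[sfg]\big)
=-\tfrac12\E[sf^\circ g^\circ]-\E f\,\E[sg].
\]
Since $h_{-\omega}(s)=h_\omega(-s)$, the first part is even in $\omega$ and the
second is odd. Also $\E[s\psi_\omega]=\omega\cdot\la v,\psi\ra$. The term with
$h+h_*$ therefore equals
\[
-\la(D+iA)\hat h,\psi\ra
-i\lambda\hat\varrho\int\sin(\xi\cdot\omega)\,\omega\,d\omega\cdot\la v,\psi\ra .
\]
The symmetries of $m_1$ imply that it is even in $\zeta$. Hence
$\hat\chi^{(1)}=\hat\varrho\,e^{i\xi\cdot\omega/2}\int\cos(\xi\cdot\zeta)\,m_1(\omega,d\zeta)$.
Since $B(1,\psi_\omega)=-\omega\cdot\la v,\psi\ra$, the term with $\chi^{(1)}$
equals
\[
-in\hat\varrho\int\sin\Big(\frac{\xi\cdot\omega}2\Big)
\int\cos(\xi\cdot\zeta)\,m_1(\omega,d\zeta)\,\omega\,d\omega\cdot\la v,\psi\ra .
\]
By \eqref{W}, the two terms containing $\la v,\psi\ra$ add up to
$-iW\hat\varrho\la\xi\cdot v,\psi\ra$. This proves \eqref{mode}.
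\end{proof}

\begin{lemma}\label{Dlemma}
With $\ell=\ell(\xi)$, we have
\begin{gather}
|\la Ah,\psi\ra|\le C\ell|h|_\nu|\psi|_\nu,\qquad
|\la(D-\lambda L)h,\psi\ra|\le C\ell^2|h|_\nu|\psi|_\nu,\label{ADbound}\\
\la Dh,h\ra\ge c\big(|h^\perp|_\nu^2+\ell^2|h^\circ|_\nu^2\big).\label{Dcoer}
\end{gather}
\end{lemma}

\begin{proof}
Jensen's inequality gives $\E[(1+|s|)|h_\omega|^2]\le|h|_\nu^2$, and \eqref{ADbound}
follows. Next,
\begin{equation}\label{marg}
(\PP h)_\omega=\varrho+(b\cdot\omega)s+\theta\,\tfrac{s^2-1}2 .
\end{equation}
The variables $s\pm s_*$ are independent with variance $2$, and
$\E|s-s_*|^3=8/\sqrt\pi$. Therefore
\begin{equation}\label{bvalues}
\fb(s,s)=\frac2{\sqrt\pi},\qquad
\fb\Big(\frac{s^2-1}2,\frac{s^2-1}2\Big)=\frac1{\sqrt\pi},\qquad
\fb\Big(s,\frac{s^2-1}2\Big)=0 .
\end{equation}
Let $Q(h)=\la(D-\lambda L)h,h\ra\ge0$. The matrix
$\int(1-\cos(\xi\cdot\omega))\,\omega\otimes\omega\,d\omega$ is positive definite for
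$\xi\ne0$. It is comparable to $|\xi|^2I$ near $\xi=0$, and it tends to
$\frac{4\pi}3I$ at infinity. So it is at least $c\ell^2I$, and
$Q(\PP h)\ge c\ell^2(|b|^2+|\theta|^2)$. On the other hand, \eqref{ADbound} and Lemma
\ref{Lfacts} give
\[
Q(\PP h)\le2Q(h)+2Q(h^\perp)\le2Q(h)+C|h^\perp|_\nu^2\le C\la Dh,h\ra .
\]
Together with $\la Dh,h\ra\ge c|h^\perp|_\nu^2$, this proves \eqref{Dcoer}.
\end{proof}

\section{Local-in-time well-posedness}\label{local}

No condition on $\cS$ is needed in this section.

\begin{theorem}\label{localthm}
For $\delta_0$ small there is $\delta_1\in(0,\delta_0)$, independent of $\ep$, such
that every $h_0$ with $\ep\|h_0\|_N\le\delta_1$ gives a solution on $[0,\ep^2]$.
Solutions are unique, and they conserve $\int\PP h\,dx$. If $F_0\ge0$, then
$F\ge0$.
\end{theorem}

In particular, a solution can be continued as long as $\ep\|h\|_N\le\delta_1$.

\begin{proof}
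\emph{Step 1. Existence.} Put $H=\ep h$ and $\tau=t/\ep^2$. Then \eqref{mode} reads
\[
\partial_\tau\hat H_k+\Lambda(\xi)\hat H_k=\ep^2\hat\cN_k,\qquad
\Lambda H=i\xi\cdot v\,(H+W\la H,1\ra)+(iA+D)H .
\]
For fixed $\xi$, the form of $\Lambda$ is bounded for the norm $|\cdot|_\nu$. By
\eqref{Dcoer} and the bound $|\xi W(\xi)|\le C$,
\begin{equation}\label{garding}
\re\la\Lambda H,H\ra\ge c|H|_\nu^2-C|H|^2
\end{equation}
uniformly in $\xi$. We use Lions' theorem \cite[Chapter 3]{LM}: a bounded form
satisfying \eqref{garding} gives, for each initial datum and each source which is
square integrable in time with values in the dual of the form domain, a unique
solution satisfying the energy identity. Apply it to each mode and sum over $k$. The
linear problem is then solvable in
\[
X=C([0,1];\cH^N)\cap L^2(0,1;\cH^N_\nu),
\]
with constants independent of $\ep$. By \eqref{Nbound}, \eqref{Xi1} and
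\eqref{Xi2}, the map $H\mapsto\ep^2\cN(H/\ep)$ takes the ball of radius
$\delta\le\delta_0$ of $X$ into the space of sources. Its size there is $C\delta^2$,
and its Lipschitz constant is $C\delta$. The contraction principle gives a solution
with $\|H\|_X\le C\|H(0)\|_N$.

\emph{Step 2. Uniqueness and conservation.} For two solutions, \eqref{garding} and
\eqref{Xi2} give, when $\delta_0$ is small,
\[
\frac d{d\tau}\|H-\tilde H\|_N^2
\le C\big(1+\|H\|_{N,\nu}^2+\|\tilde H\|_{N,\nu}^2\big)\|H-\tilde H\|_N^2 .
\]
The coefficient is integrable in time, so the solution is unique. Conservation
follows from \eqref{mode} and \eqref{Nbound} at $k=0$.

\emph{Step 3. Positivity.} Let $G=\max\{-(1+H),0\}\le|H|$. The coefficient of
$F(x,v)$ in the loss term of $J$ is at least $c(1+|v|)$, because $\chi\ge Y_0/2$ and
$\|H\|_2\le\delta_0$. Multiply the equation for $F$ by $-G$, and use the first map in
\eqref{sym} in the gain term. With starred functions evaluated at
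$(x+\ep\omega,v_*)$, we obtain
\[
\frac d{d\tau}\|G\|_0^2+c\|G\|_{0,\nu}^2
\le C\iint\big[G(1+|H_*|)+(1+|H|)G_*\big]\,G(x,v')\,d\Sigma\,dx .
\]
For the terms without $H$, apply the Cauchy--Schwarz inequality in $x$. Then apply
Grad's bound to the function $v\mapsto\|G(\cdot,v)\|_{L^2_x}$. These terms are at most
$C\|G\|_0^2$. The remaining terms are at most
\[
C\big(\|H\|_2\|G\|_{0,\nu}+\|H\|_{2,\nu}\|G\|_0\big)\|G\|_{0,\nu}.
\]
For small $\delta_0$ we get
$\frac d{d\tau}\|G\|_0^2\le C(1+\|H\|_{2,\nu}^2)\|G\|_0^2$. Hence $G\equiv0$ if
$G(0)=0$.
\end{proof}

\section{Coercivity of the linearized operator}\label{coer}

The operator $D$ controls everything except the density. We recover the density
together with the field that it creates. For $\xi=\ep k$, set
\[
a_k=\cS(\xi)\hat\varrho_k,\qquad
\mathcal I_k=\frac{\ell^2}{|\xi|^2}\re\big(\hat b_k\cdot\overline{i\xi a_k}\big)
\quad(k\ne0),\qquad \mathcal I_0=0 .
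\]
With a small constant $\gamma>0$, define
\[
\cE_k=|\hat h_k^\circ|^2+\cS(\xi)|\hat\varrho_k|^2+\gamma\mathcal I_k,\qquad
\cD_k=|\hat h_k^\perp|_\nu^2+\ell^2\big(|\hat h_k^\circ|_\nu^2+|a_k|^2\big),
\]
and let $\cE=\sum_k\la k\ra^{2N}\cE_k$ and $\cD=\ep^{-2}\sum_k\la k\ra^{2N}\cD_k$.

\begin{theorem}\label{coerthm}
One can choose $\gamma$, independently of $\ep$ and of the sign of $\cS$, so that
\begin{equation}\label{Ebounds}
|\gamma\mathcal I_k|\le\tfrac12\big(|\hat h_k^\circ|^2+|\cS(\xi)||\hat\varrho_k|^2\big),
\end{equation}
and so that every solution satisfies
\begin{equation}\label{main}
\frac{d\cE}{dt}+c\,\cD\le C\|\Xi(h)\|_{N,\Sigma}^2 .
\end{equation}
\end{theorem}

\begin{proof}
Omit the index $k$. Since $|\mathcal I|\le|\hat b||a|$ and $\cS$ is bounded,
\eqref{Ebounds} holds for small $\gamma$.

\emph{Step 1. The energy, including the field.} Test \eqref{mode} with $\hat g$ and
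take the real part. The operator $\xi\cdot v+A$ is Hermitian, and
$\hat g^\circ=\hat h^\circ$. By \eqref{Dcoer} and \eqref{Nbound},
\begin{equation}\label{step1}
\ep^2\frac d{dt}\big(|\hat h^\circ|^2+\cS|\hat\varrho|^2\big)
+c\big(|\hat h^\perp|_\nu^2+\ell^2|\hat h^\circ|_\nu^2\big)
\le C\ep|\hat\Xi|_\Sigma\,\cD_k^{1/2}.
\end{equation}

\emph{Step 2. The density together with its field.} Let $k\neq0$. Testing
\eqref{mode} with $1$ and with $v$ gives
\begin{equation}\label{massmom}
\ep^2\partial_t\hat\varrho+i\xi\cdot\hat b=0,\qquad
\ep^2\partial_t\hat b+i\xi a+R=\ep\la\hat\cN,v\ra ,
\end{equation}
where $R=\la(i\xi\cdot v+iA+D)\hat h^\circ,v\ra$. Since $Lv=0$, \eqref{ADbound} gives
$|R|\le C|\xi||\hat h^\circ|_\nu$. By \eqref{Nbound},
$|\la\hat\cN,v\ra|\le C\ell|\hat\Xi|_\Sigma$. We compute
\[
\ep^2\frac{d\mathcal I}{dt}=-\ell^2|a|^2
+\frac{\ell^2}{|\xi|^2}\Big\{\cS|\xi\cdot\hat b|^2
+\re\big[(\ep\la\hat\cN,v\ra-R)\cdot\overline{i\xi a}\,\big]\Big\}.
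\]
Using $\ell^2\le|\xi|$ in the nonlinear term, we find
\begin{equation}\label{step2}
\ep^2\frac{d\mathcal I}{dt}+\frac12\ell^2|a|^2
\le C\ell^2|\hat h^\circ|_\nu^2+C\ep|\hat\Xi|_\Sigma\,\ell|a| .
\end{equation}

Add $\gamma$ times \eqref{step2} to \eqref{step1}, with $\gamma$ small. Young's
inequality gives
\[
\ep^2\cE_k'+c\cD_k\le C\ep^2|\hat\Xi_k|_\Sigma^2 .
\]
For $k=0$ this follows from \eqref{step1} alone. Summing over $k$ proves
\eqref{main}.
\end{proof}

\section{Global existence, exponential decay and instability}\label{global}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Theorem \ref{localthm}, $\PP\hat h_k=0$ at $k=0$ for all times. For $k\ne0$ we
have $\cS(\ep k)\ge\sigma_0$ and $\ell(\ep k)\ge\ep$. Hence \eqref{Ebounds} and the
definition of $\cD$ give
\[
c\|h\|_N^2\le\cE\le C\|h\|_N^2,\qquad
\cD\ge c\big(\|h\|_{N,\nu}^2+\ep^{-2}\|h^\perp\|_{N,\nu}^2\big)\ge c\,\cE .
\]
By \eqref{main} and \eqref{Xi1}, $\cE'+c\cD\le C\cE\cD$. If $\delta_*$ is small, a
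continuity argument shows that $\cE$ is nonincreasing and that
$\cE'+\frac c2\cD\le0$. In particular $\ep\|h\|_N\le C\delta_*\le\delta_1$, so the
solution is global. Since $\cD\ge c\cE$, we may multiply the last differential
inequality by a slowly growing exponential and integrate. This gives
\eqref{decay}. Uniqueness and positivity are contained in Theorem \ref{localthm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
In this proof the constants may depend on $\ep$ and $k_0$. The datum satisfies
$\int\PP h_0\,dx=0$. Define
\[
X_-=\sum_{k\ne0,\ \cS(\ep k)<0}|\hat\varrho_k|^2,\qquad
X_0=\sum_{k\ne0,\ \cS(\ep k)=0}|\hat\varrho_k|^2,\qquad
\mathcal G=\cE+\alpha X_0 ,
\]
where $\alpha\in(0,1)$ will be chosen below. Both sums are finite by \eqref{Wprop},
and $|\cS(\ep k)|$ is bounded below on the set where it does not vanish. Thus
\[
X_-\le C\cD,\qquad \|h\|_{N,\nu}^2\le C(\cD+X_0).
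\]
By \eqref{Ebounds}, $\mathcal G\ge c\alpha\|h\|_N^2-CX_-$ and
$\mathcal G\ge\alpha X_0-CX_-$, with $c,C$ independent of $\alpha$. So whenever
$\mathcal G\le0$,
\begin{equation}\label{cone}
\alpha X_0+\alpha\|h\|_N^2+|\mathcal G|\le CX_-\le C\cD .
\end{equation}
The mass balance in \eqref{massmom} gives $|X_0'|\le C(X_0\cD)^{1/2}$. Combine this
with \eqref{main}, \eqref{Xi1} and \eqref{cone}. Whenever $\mathcal G\le0$, we obtain
\[
\mathcal G'\le\big(-c+C\sqrt\alpha+C\alpha^{-1}\|h\|_N^2\big)\cD .
\]
First fix $\alpha$, and then $\delta_2\le\delta_1$, so small that the bracket is at
most $-c/2$ for $\|h\|_N\le\delta_2$. By \eqref{cone}, $\mathcal G'\le c'\mathcal G$
with some $c'>0$, as long as $\mathcal G\le0$ and $\|h\|_N\le\delta_2$.

Initially $h^\circ=0$, so $\mathcal G(0)\le-c\delta^2$. It follows that
\[
C\|h(t)\|_N^2\ge-\mathcal G(t)\ge c\delta^2e^{c't}
\]
as long as $\|h\|_N\le\delta_2$. The solution can be continued during this time.
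Hence $\|h\|_N$ reaches $\delta_2$ at some $T_\delta\le C_*\log(1/\delta)$. At that
time \eqref{cone} gives $\|\varrho\|_0^2\ge X_-\ge c\alpha\delta_2^2$.
\end{proof}

\begin{corollary}\label{fail}
Suppose that $\cS$ takes a negative value. Then there are $\ep_j\to0$ and data with
$F_0\ge0$ and $\|h_0^{\ep_j}\|_N\to0$ for which the first bound in \eqref{rate} fails
for every $T>0$.
\end{corollary}

\begin{proof}
Since $\cS$ is continuous and radial, there are $\ep_0\in(0,1]$ and
$k_0\in\Z^3\setminus\{0\}$ with $\cS(\ep_0k_0)<0$. For a large integer $j$, let $F$ be
the solution of Theorem \ref{thm2} with $\ep=\ep_0$ and $\delta=j^{-N-2}$. Then
$F(j^2t,jx,v)$ solves \eqref{enskog} with $\ep_j=\ep_0/j$. Its perturbation is
$h^{\ep_j}=jh(j^2t,jx,v)$, which is continuous in $\cH^N$. We have
\[
\|h^{\ep_j}(0)\|_N\le C/j,\qquad \|\varrho^{\ep_j}(t_j)\|_0\ge c_*j,\qquad
t_j=j^{-2}T_\delta\to0 .
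\]
A solution satisfying the first bound in \eqref{rate} would coincide with
$h^{\ep_j}$ on $[0,t_j]$, by uniqueness and continuity. This is impossible for large
$j$.
\end{proof}

\section{The Navier--Stokes--Fourier limit}\label{limit}

In this section $\cS>0$ on $\R^3$, and hence $\inf\cS>0$. Put $\alpha_1=1+2y/5$ and
$\alpha_2=1+3y/5$. For $U=(\varrho,b,\theta)$ define
\begin{align*}
\mathbb AU&=\big(\dv b,\ \nabla(\sigma\varrho+Z\theta),\ \tfrac23Z\dv b\big),\\
\mathbb B(U)&=\Big(0,\ \dv(b\otimes b)+\nabla\varpi(U),\
\tfrac23\dv\big\{b\,[(\tfrac32+Z)\theta+(\sigma-Z)\varrho]\big\}\Big),\\
\mathbb DU&=\big(0,\ \eta_*\Delta b+\eta'\nabla\dv b,\ \tfrac23\kappa_*\Delta\theta\big),
\qquad \eta'=\frac{\alpha_1^2\eta_B}{3\lambda}+\frac{8\sqrt\pi}{15}\lambda>0 .
\end{align*}
Here $\varpi$ is a scalar quadratic form with constant coefficients. It is determined
in the next proof, and its value plays no role.

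\begin{proposition}\label{moments}
Let $h$ be a solution with $\|h(t)\|_N\le K$, and set
$r(t)=\ep\|h\|_N+\|h^\perp\|_{N,\nu}$. Then
\begin{equation}\label{Usys}
\partial_t(U+\ep G)+\ep^{-1}\mathbb AU+\mathbb B(U)-\mathbb DU=R,\qquad
\|G\|_2\le C\|h^\perp\|_N,\qquad \|R\|_0\le C_K\,r .
\end{equation}
\end{proposition}

\begin{proof}
We write $O_j$ for any function whose $H^j$ norm is at most $C_Kr(t)$. Note that
$\ep\|h\|_{N,\nu}\le Cr$.

\emph{Step 1. Expansion of the linear operators.} Define $A_1(\xi)$ by replacing
$\sin z$ with $z$ in $A(\xi)$. Define $D_2(\xi)$ by replacing $1-\cos z$ with $z^2/2$
in $D(\xi)-\lambda L$. As forms bounded for $|\cdot|_\nu$,
\begin{equation}\label{taylor}
A-A_1=O\big(\min\{|\xi|^2,|\xi|^3\}\big),\qquad D-\lambda L-D_2=O(|\xi|^3).
\end{equation}
We use $\int\omega_i\omega_j\,d\omega=\frac{4\pi}3\delta_{ij}$ and
$\int\omega_i\omega_j\omega_k\omega_l\,d\omega
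=\frac{4\pi}{15}(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$.
By \eqref{marg},
\begin{align*}
A_1v_j&=\frac\lambda2\int(\xi\cdot\omega)\,\omega_j\big((v\cdot\omega)^2-1\big)d\omega
=\frac{2y}5(\Phi\xi)_j+\frac{2y}3\xi_j\fe,\\
A_1\fe&=\frac\lambda4\int(\xi\cdot\omega)\big((v\cdot\omega)^3-v\cdot\omega\big)d\omega
=\frac{3y}5\,\xi\cdot\Psi+y\,\xi\cdot v .
\end{align*}
Hence $T_1(\xi)=\xi\cdot v+A_1(\xi)$ satisfies
\begin{equation}\label{T1}
T_11=\xi\cdot v,\qquad
T_1v_j=\xi_j\big(1+\tfrac23Z\fe\big)+\alpha_1(\Phi\xi)_j,\qquad
T_1\fe=Z\,\xi\cdot v+\alpha_2\,\xi\cdot\Psi .
\end{equation}
By \eqref{bvalues},
\begin{equation}\label{D2}
\la D_2\PP h,v\ra=\frac{4\sqrt\pi\lambda}{15}\big(|\xi|^2b+2(\xi\cdot b)\xi\big),\qquad
\la D_2\PP h,\fe\ra=\frac{2\sqrt\pi\lambda}3|\xi|^2\theta .
\end{equation}

\emph{Step 2. The quadratic collisional fluxes.} Let $\psi$ be $v_j$ or $\fe$. Then
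$\psi(v_*')-\psi(v_*)=\psi(v)-\psi(v')$. In \eqref{Nsym} we use
$1-e^{-i\ep k\cdot\omega}=i\ep k\cdot\omega+O(\ep^2|k|^2)$. Together with \eqref{Xi1}
and \eqref{Xi3}, this gives
\[
\ep^{-1}\la\cN,\psi\ra=-\dv\Big\{\frac n2\int\omega\,\Xi_0\,(\psi(v)-\psi(v'))\,d\Sigma\Big\}+O_0 .
\]
We have $v-v'=(s-s_*)\omega$ and $\fe(v)-\fe(v')=(s^2-s_*^2)/2$. Moreover $\Xi_0$ is
symmetric in $v$ and $v_*$. So the momentum flux and the energy flux are
\[
\Pi=\frac n4\int\omega\otimes\omega\,\E\big[(s-s_*)^2\Xi_0\big]d\omega,\qquad
q=\frac n8\int\omega\,\E\big[(s-s_*)^2(s+s_*)\Xi_0\big]d\omega .
\]
In these formulas $p$ and $p_*$ are replaced by their marginals \eqref{marg}. The
moments of $p_\omega$ of orders $0,1,2,3$ are $\varrho$, $b\cdot\omega$,
$\varrho+\theta$ and $3b\cdot\omega$. Therefore
\begin{align*}
\E\big[(s-s_*)^2\Xi_0\big]&=-2Y_0(b\cdot\omega)^2+(\text{a quadratic form in }\varrho,\theta),\\
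\E\big[(s-s_*)^2(s+s_*)\Xi_0\big]&=(b\cdot\omega)\big[Y_0(4\varrho-2\theta)+4Y_1\varrho\big].
\end{align*}
Integration over $\omega$ gives, for some scalar quadratic form $\varpi_1$,
\begin{equation}\label{flux}
\Pi=-\frac{2y}5\,b\otimes b+\varpi_1(U)I,\qquad
q=b\Big[(y+y_1)\varrho-\frac y2\theta\Big].
\end{equation}

\emph{Step 3. The balance laws.} Test \eqref{mode} with $1$, $v$ and $\fe$, and divide
by $\ep^2$. We use \eqref{Wprop}, \eqref{taylor}--\eqref{D2} and Step 2. The errors in
the linear terms are bounded by $C\ep|k|^3|\hat h_k|_\nu+C|k|^2|\hat h_k^\perp|_\nu$,
so they are $O_0$ because $N\ge3$. We obtain $\partial_t\varrho+\ep^{-1}\dv b=0$ and
\begin{equation}\label{balance}
\begin{aligned}
\partial_tb+\frac1\ep\nabla(\sigma\varrho+Z\theta)+\frac{\alpha_1}\ep\dv\la h,\Phi\ra+\dv\Pi
&=\frac{4\sqrt\pi\lambda}{15}(\Delta b+2\nabla\dv b)+O_0,\\
\frac32\partial_t\theta+\frac Z\ep\dv b+\frac{\alpha_2}\ep\dv\la h,\Psi\ra+\dv q
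&=\frac{2\sqrt\pi\lambda}3\Delta\theta+O_0 .
\end{aligned}
\end{equation}

\emph{Step 4. The microscopic moments.} Let $\psi$ be a component of $L^{-1}\Phi$ or
$L^{-1}\Psi$. The function $\Xi_0$ is the sum of $-\frac12Y_0(p^2+p_*^2)$ and a
function of $\varrho$ and $p+p_*$. The latter is invariant under collisions. By the
first map in \eqref{sym}, it does not contribute to
$\int\Xi_0(\psi(v')-\psi(v))\,d\Sigma$. With \eqref{Xi3}, this gives
\[
\la\cN,\psi\ra=\tfrac\lambda2\la p^2,L\psi\ra+O_1 .
\]
Moreover $\frac12\la p^2,\Phi\ra=b\otimes b-\frac13|b|^2I$ and
$\frac12\la p^2,\Psi\ra=\frac52\theta b$.

Test \eqref{mode} with $\psi$ and divide by $\ep$. By \eqref{ADbound} and
\eqref{taylor}, the linear terms are
\[
\ep\partial_t\la\hat h_k,\psi\ra+\lambda\ep^{-1}\la\hat h_k,L\psi\ra
+i\la T_1(k)\PP\hat g_k,\psi\ra ,
\]
up to an error bounded by $C|k||\hat h_k^\perp|_\nu+C\ep|k|^2|\hat h_k|_\nu$. This
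error is $O_1$. From \eqref{T1} and \eqref{iso} we deduce
\begin{align*}
\frac1\ep\la h,\Phi\ra&=b\otimes b-\frac{|b|^2}3I
-\frac{\alpha_1\eta_B}\lambda\Big(\nabla b+\nabla b^{\mathsf T}-\frac23(\dv b)I\Big)
-\frac\ep\lambda\partial_t\la h,L^{-1}\Phi\ra+O_1,\\
\frac1\ep\la h,\Psi\ra&=\frac52\theta b-\frac{\alpha_2\kappa_B}\lambda\nabla\theta
-\frac\ep\lambda\partial_t\la h,L^{-1}\Psi\ra+O_1 .
\end{align*}
Insert these identities and \eqref{flux} into \eqref{balance}. The coefficients
combine as
\[
\alpha_1-\tfrac{2y}5=1,\qquad \tfrac52\alpha_2-\tfrac y2=\tfrac32+Z,\qquad
y+y_1=\sigma-Z .
\]
This is \eqref{Usys}, with $\varpi=\varpi_1-\frac13\alpha_1|b|^2$ and
\[
G=-\lambda^{-1}\big(0,\ \alpha_1\dv\la h,L^{-1}\Phi\ra,\
\tfrac23\alpha_2\dv\la h,L^{-1}\Psi\ra\big).
\]
Since $G$ depends only on $h^\perp$ and $N\ge3$, we have $\|G\|_2\le C\|h^\perp\|_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
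We drop the superscript $\ep$.

\emph{Step 1. A uniform bound.} Let $K_1=1+\sup_{[0,T]}\|U^0\|_2$. Let $T_\ep\le T$ be
the largest time up to which the solution exists and satisfies
\begin{equation}\label{boot}
\|U(t)\|_2\le K_1,\qquad \ep\|h(t)\|_N^2\le1 .
\end{equation}
By interpolation, $\|U(0)-U^0(0)\|_2\to0$. So $T_\ep>0$ for small $\ep$. Note also
that \eqref{boot} implies $\ep\|h\|_N\le\sqrt\ep<\delta_1$.

Since $\inf\cS>0$, the energy $\cE$ is comparable to $\|h\|_N^2$. Also
$\|h^\perp\|_{N,\nu}^2\le\ep^2\cD$. On $[0,T_\ep]$, \eqref{main} and the first
inequality in \eqref{Xi1} give
\[
\cE'+c\cD\le CK_1^2\cE+C\ep\cD .
\]
For small $\ep$, Gronwall's inequality yields a constant $K$, independent of $\ep$,
such that
\begin{equation}\label{K}
\sup_{[0,T_\ep]}\|h\|_N^2+\ep^{-2}\int_0^{T_\ep}\|h^\perp\|_{N,\nu}^2\,dt\le K^2 .
\end{equation}

\emph{Step 2. A corrector.} Normalize $\mathsf p$ to have mean zero. The function
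$\partial_t\vartheta$ has mean zero, so we may set
\[
U^1=\Big(\frac{\mathsf p-\varpi(U^0)}\sigma,\ \frac Z\sigma\nabla\Delta^{-1}\partial_t\vartheta,\ 0\Big).
\]
We have $\frac32+Z-(\sigma-Z)Z/\sigma=c_p$. Hence \eqref{NSF} gives
\[
\mathbb AU^0=0,\qquad \partial_tU^0+\mathbb AU^1+\mathbb B(U^0)-\mathbb DU^0=0 .
\]
Expressing the time derivatives through \eqref{NSF}, we also obtain
\[
\|U^1\|_2+\|\partial_tU^1\|_0\le C\|U^0\|_3(1+\|U^0\|_3)^2 .
\]

\emph{Step 3. The error.} By \eqref{Usys}, the function $V=U+\ep G-U^0-\ep U^1$
solves
\[
\partial_tV+\ep^{-1}\mathbb AV-\mathbb DV=\mathbb B(U^0)-\mathbb B(U)+R',\qquad
R'=R+\mathbb AG-\ep\mathbb DG-\ep\partial_tU^1+\ep\mathbb DU^1 .
\]
Here $\|R'\|_0\le C(r+\ep\|U^0\|_3)$, where $C$ may now depend on $K$ and $U^0$. By
\eqref{K}, $\int_0^{T_\ep}\|R'\|_0\,dt\le C\ep$.

The operator $\mathbb A$ is skew for the norm
\[
[V]^2=\sigma\|V_\varrho\|_0^2+\|V_b\|_0^2+\tfrac32\|V_\theta\|_0^2 ,
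\]
and $-\mathbb D$ controls $\|\nabla V_b\|_0^2+\|\nabla V_\theta\|_0^2$. The first
component of $\mathbb B$ is zero, and the other two are divergences of quadratic
forms. We integrate these by parts and absorb the gradients of $V_b$ and $V_\theta$.
Since $\|U-U^0\|_0\le C[V]+C\ep$, we get
\begin{equation}\label{Vineq}
\frac d{dt}[V]^2\le C\big(\|U\|_2^2+\|U^0\|_2^2\big)\big([V]^2+\ep^2\big)+C\|R'\|_0[V].
\end{equation}
Initially $[V]\le C(\ep+d_\ep)$. Gronwall's inequality gives
\[
\sup_{[0,T_\ep]}\|U-U^0\|_0\le C(\ep+d_\ep).
\]
Interpolation with \eqref{K} shows that $\sup_{[0,T_\ep]}\|U-U^0\|_2\to0$. Also
$\ep\|h\|_N^2\le\ep K^2\to0$. Both inequalities in \eqref{boot} are therefore strict
for small $\ep$. By Theorem \ref{localthm}, $T_\ep=T$, and \eqref{rate} is proved.

\emph{Step 4. Small data.} Under the hypotheses of Theorem \ref{thm1}, $U^0(0)$ has
mean zero and $\|U^0(0)\|_N\le C\delta_*$. The $H^N$ energy estimate for \eqref{NSF}
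and Poincar\'e's inequality show that $U^0$ is global and decays exponentially in
$H^N$. By \eqref{decay} and the Cauchy--Schwarz inequality,
\[
\int_0^\infty\big(\|U\|_2^2+\|U^0\|_2^2\big)dt\le C,\qquad
\int_0^\infty\|R'\|_0\,dt\le C\ep .
\]
Hence \eqref{Vineq} gives the second bound in \eqref{rate} on $[0,\infty)$. The other
two bounds follow from \eqref{decay}.
\end{proof}

\end{document}
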